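\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Reflections and the Mazur--Ulam property]{Reflections and the
Mazur--Ulam property for $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04; 46B20, 46L05}
\keywords{Mazur--Ulam property, Tingley's problem, Kadison's transitivity
theorem, $\mathrm{C}^*$-algebras}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IH}{\mathbb H}
\newcommand{\IR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\vp}{\varphi}
\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of M.~Mori and N.~Ozawa that unital
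complex $\mathrm{C}^*$-algebras and real von Neumann algebras have the
Mazur--Ulam property. By differentiating along a path from a reflection to
the unit, we show that a surjective isometry of unit spheres agrees with a
linear isometry on the unitary group. Functional calculus then shows that the
two agree on the whole sphere. The proof needs no theorem of Mazur--Ulam or
Mankiewicz type, no second dual, no ultrapower, and no fixed point theorem.
\end{abstract}
\maketitle

\section{Introduction}
By the Mazur--Ulam theorem (\cite{mu}), the metric of a real normed space
determines its affine structure. D.~Tingley (\cite{tingley}) asked whether the
metric of the unit sphere is already enough. Following \cite{cd}, one says that
$X$ has the \emph{Mazur--Ulam property} if each isometry $T$ of its unit sphere
$S_X$ onto the unit sphere $S_Y$ of any normed space $Y$ is the restriction of
a real linear isometry. The purpose of this paper is to give a short proof of
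the following theorem of M.~Mori and N.~Ozawa (Theorem~1 in \cite{mo}).

\begin{thm}\label{thm:main}
Let $A$ be a unital complex $\mathrm{C}^*$-algebra or a real von Neumann
algebra, and let $Y$ be a real normed space. Then any surjective isometry
$T\colon S_A\to S_Y$ extends to a real linear isometry of $A$ onto $Y$.
\end{thm}

The case of two complex von Neumann algebras is due to
F.~J.~Fern\'andez-Polo and A.~M.~Peralta (\cite{fpp}). The proof in \cite{mo}
first shows that $T$ is affine on every maximal face. This takes a
strengthening of Mankiewicz's theorem (since extended in \cite{wlt}), theorems
of Russo--Dye type, and an approximation of faces by unit balls which is
analyzed in $A^{**}$. The $2\times2$ matrix algebras then require an argument
of their own, and rank two is again exceptional in the extension to
$\mathrm{JBW}^*$-triples (\cite{bcfp,kp}). A recent preprint of OpenAI
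(\cite{openai}) solves Tingley's problem for all Banach spaces. It passes to an
ultrapower where the distortion of the radial extension of $T$ attains its
maximum, aligns two extremal chords by Darbo's fixed point theorem, excludes
this configuration by a case analysis, and applies the Mazur--Ulam theorem.

Our proof is special to operator algebras and relies on neither \cite{mo} nor
\cite{openai}. Its tools are the Hahn--Banach theorem, the spectral theorem,
and Kadison's transitivity theorem. Only the Hilbert spaces $\IR$, $\IC$, and
$\IH$ are treated apart. We work with the faces
\[
E(\xi,\eta):=\{x\in S_A : x\xi=\eta\}=\{x\in S_A : \ip{x\xi,\eta}=1\},
\]
where $\xi$ and $\eta$ are unit vectors in an irreducible representation of
$A$. As in \cite{fw,mo}, we compare $\ip{\,\cdot\,\xi,\eta}$ with a functional
$\psi$ that supports $T(E(\xi,\eta))$, and as in \cite{mo} we do so first on
unitary elements. The new point is that this does not require $T$ to be affine
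on faces. Take a (complex) reflection $x\in A$ that sends $\xi$ to $\eta$, and
pull the segment $[T(x),T(1)]$ back to a path in $S_A$. Strict convexity of
Hilbert space forces this path to move $\xi$ along a straight line, and one
differentiation gives $\psi(T(1))=\ip{\xi,\eta}$. It follows that $T$ agrees
with a linear isometry $L$ on the unitary group. We finish by applying the next
theorem to $T^{-1}\circ L$.

\begin{thm}\label{thm:rigid}
Let $A$ be a unital real $\mathrm{C}^*$-algebra. A $1$-Lipschitz map
$\Theta\colon S_A\to S_A$ that sends every face $E(\xi,\eta)$ into itself is
the identity.
\end{thm}

K.~A.~Kurik (\cite{kurik}) concludes his work on nonexpansive maps between unit
balls with a step of the same kind. His Lemma~2 holds in all Banach spaces, but
it requires the map to be defined on the whole ball.

\subsection*{Notation and background on real $\mathrm{C}^*$-algebras}
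All spaces and inner products are real, and $B_X$ is the closed unit ball of
$X$. The letter $A$ stands for a nonzero unital real $\mathrm{C}^*$-algebra and
$A_{\sa}$ for its self-adjoint part. A complex $\mathrm{C}^*$-algebra is
regarded as a real one. We put $\re a:=(a+a^*)/2$ and $|a|:=(a^*a)^{1/2}$.
When $A$ is represented on a Hilbert space $\cH$, we write $a\xi$ for the
action. The representation need not be faithful, and norms and invertibility
always refer to $A$ itself.

We use two standard facts (see \cite{li} for the general theory). First, every
$x\in S_A$ lies in some $E(\xi,\eta)$, as one sees from the GNS representation
of a pure state taking the value $1$ at $x^*x$. In particular, irreducible
representations separate the points of $A$. Second, the commutant $\IF$ of an
irreducible representation is isomorphic to $\IR$, $\IC$, or $\IH$, by Schur's
lemma. Note that a self-adjoint $\IF$-linear operator on a line $\IF\xi$ is a
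real scalar, since its eigenspaces are $\IF$-subspaces.

Strict convexity enters in the following form. If $\zeta,\zeta_0,\zeta_1$ are
vectors in a Hilbert space, $r=\|\zeta_0-\zeta_1\|$, and $t\in[0,1]$, then
\[\tag{$\ast$}
\|\zeta-\zeta_0\|\le tr\ \text{ and }\ \|\zeta-\zeta_1\|\le(1-t)r
\quad\Longrightarrow\quad \zeta=(1-t)\zeta_0+t\zeta_1.
\]

\section{On maps that preserve every face}
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Put $\Delta(x):=\Theta(x)-x$, so that $\Delta$ is $2$-Lipschitz. Let $x\in S_A$.
For a continuous piecewise linear function $f\colon[0,1]\to[-1,1]$ with
$f(0)=0$ and $f(1)=1$, write $f(s)=sg(s)$ with $g$ continuous and put
$x_f:=xg(|x|)$. Then
\[
|x_f|=|f|(|x|),\qquad x_f\in S_A,\qquad \|x_f-x\|\le\max_s|f(s)-s|.
\]

Fix an irreducible representation on $\cH$. We first claim that
$\Delta(x)\xi=0$ for every unit vector $\xi$ such that $|x|\xi=\lambda\xi$ with
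$\lambda>0$. Let $\eta:=\lambda^{-1}x\xi$, which is a unit vector. If
$\lambda=1$, the claim is the hypothesis. If $\lambda<1$, let $f_\pm$
interpolate linearly the points $(0,0)$, $(\lambda,\pm1)$, $(1,1)$. Then
$x_{f_\pm}$, and hence $\Theta(x_{f_\pm})$, belongs to $E(\xi,\pm\eta)$. Thus
\[
\|\Theta(x)\xi\mp\eta\|\le\|\Theta(x)-\Theta(x_{f_\pm})\|
\le\|x-x_{f_\pm}\|\le1\mp\lambda,
\]
and $(\ast)$ gives $\Theta(x)\xi=\lambda\eta=x\xi$, as claimed.

Next we create eigenvectors by perturbing $x$. For $0<\delta<1/n$, let $f$ be
equal to $k/n$ on $I_k:=[(k-1)/n+\delta,\,k/n]$ for $k=1,\dots,n$, and linear
on the remaining intervals, with $f(0)=0$. Then $\|x_f-x\|\le1/n$. On the
spectral subspace of $|x|$ in $\cH$ that belongs to $I_k$, the operator $|x_f|$
is the scalar $k/n$. By the claim, applied to $x_f$, the operator $\Delta(x_f)$
vanishes on the sum of these $n$ subspaces. Hence
$\|\Delta(x)\xi\|\le\frac2n\|\xi\|$ for $\xi$ in that sum. As $\delta\to0$, the
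sets $\bigcup_kI_k$ increase to $(0,1]$, so this inequality holds for all
$\xi\perp\ker x$. Since $n$ is arbitrary, $\Delta(x)$ vanishes on $x^*\cH$.
Since the representation is arbitrary,
\[
\Delta(x)x^*=0\quad\text{for all }x\in S_A.
\]

The map $x\mapsto\Theta(x^*)^*$ also satisfies the hypothesis, because
$E(\xi,\eta)^*=E(\eta,\xi)$. So $d:=\Delta(x)$ satisfies $x^*d=0$ as well as
$dx^*=0$. For $0<t\le1/2$, the element $y:=x+td$ therefore has norm
$\max\{1,t\|d\|\}=1$, and $0=\Delta(y)y^*d=t\Delta(y)d^*d$. Dividing by $t$ and
letting $t\to0$, we get $dd^*d=0$, that is, $d=0$.
\end{proof}

Two devices in this proof come from \cite{mo}, where they serve to show that
certain subsets of $S_Y$ are convex: locating an element by its distances to two
opposite faces (Lemma~17 there), and perturbing by staircase functions
(Proposition~20 there).

\section{Maximal faces of a unit sphere}
A \emph{maximal face} of $S_X$ is a maximal convex subset $G\subset S_X$. Every
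convex subset of $S_X$ lies in one, by Zorn's lemma. Separating $G$ from the
open unit ball, one finds $\psi\in S_{X^*}$ with $G=\{y\in B_X:\psi(y)=1\}$.
Moreover, for $y\in S_X$,
\[\tag{$\ast\ast$}
\|y+g\|=2\ \text{ for all }g\in G\quad\Longrightarrow\quad y\in G,
\]
because the segments $[y,g]$ then form a convex subset of $S_X$.

The next lemma is known: see Lemma~5.1 in \cite{cd}, Lemma~3.5 in
\cite{tanaka}, and Proposition~2.3 in \cite{mori}. We include a proof.

\begin{lem}\label{lem:face}
If $T\colon S_X\to S_Y$ is a surjective isometry and $E\subset S_X$ is a
maximal face, then $T(E)$ is a maximal face and $T(-E)=-T(E)$.
\end{lem}
\begin{proof}
Let $z$ be the mean of $x_1,\dots,x_n\in E$ and let $G$ be a maximal face
containing $T(z)$. For $g\in G$ and $c:=T^{-1}(-g)$, we have
\[
2=\|T(z)+g\|=\|z-c\|\le\frac1n\sum_k\|x_k-c\|=\frac1n\sum_k\|T(x_k)+g\|.
\]
So every $T(x_k)$ lies in $G$, by $(\ast\ast)$. Thus the convex hull of $T(E)$
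lies in $S_Y$, and hence in a maximal face $E'$. In the same way $T^{-1}(E')$
lies in a maximal face, which contains $E$ and so equals $E$. This proves
$T(E)=E'$. Finally, $\|T(x')-T(-x)\|=2$ for $x,x'\in E$. Hence
$-T(-E)\subset T(E)$ by $(\ast\ast)$, and both sets are maximal faces.
\end{proof}

\section{Reflections and faces in a $\mathrm{C}^*$-algebra}
In this section we assume that $A_{\sa}\neq\IR1$, and we fix an irreducible
representation of $A$ on $\cH$, with commutant $\IF$.

Kadison's transitivity theorem (\cite{kadison}, Theorem~2.8.3 in
\cite{dixmier}) says that in a finite direct sum of irreducible representations
of a complex $\mathrm{C}^*$-algebra, a self-adjoint operator in the bicommutant
agrees on any given finite-dimensional subspace with a self-adjoint element of
the algebra. As in \cite{mo}, we obtain a real version by complexification.

\begin{lem}\label{lem:kadison}
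Let $\cK\subset\cH$ be a finite-dimensional $\IF$-subspace and let
$j\colon\cK\to\cK$ be an $\IF$-linear contraction with $j^*=\pm j$. Then
$j=a|_{\cK}$ for some $a\in B_A$ with $a^*=\pm a$. In particular, if
$\zeta\perp\IF\xi$, there is $e\in A$ such that $0\le e\le1$, $e\xi=\xi$, and
$e\zeta=0$.
\end{lem}
\begin{proof}
The representation of the complexification $A+iA$ on $\cH+i\cH$ has the
finite-dimensional commutant $\IF+i\IF$, so it is a finite direct sum of
irreducible ones. Extended by zero on $\cK^\perp$, the operator $j$ lies in its
bicommutant. Kadison's theorem, applied to $j$ or $ij$, gives $a,b\in A$ such
that $(a+ib)^*=\pm(a+ib)$ and $a+ib=j$ on $\cK$. Then $a^*=\pm a$ and
$a|_{\cK}=j$. To get a contraction, replace $a$ with $a\max(1,|a|)^{-1}$. For
the last assertion, let $j$ be the projection of $\IF\xi+\IF\zeta$ onto
$\IF\xi$ and put $e:=a^2$.
\end{proof}

The model for the next lemma is the complex reflection of $\IC^n$, $n\geq2$,
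that takes $\xi$ to $\eta$ and fixes the complex hyperplane orthogonal to
$\xi-\eta$.

\begin{lem}\label{lem:reflection}
For any unit vectors $\xi,\eta\in\cH$, there are $x\in E(\xi,\eta)$ and a
decomposition $\xi=\xi_0+\xi_1$ such that
\[
\|1+x\|=2,\qquad x\xi_0=\xi_0,\qquad \|(1-x)\xi_1\|=\|1-x\|\,\|\xi_1\|.
\]
\end{lem}
\begin{proof}
If $\xi=\eta$, take $x=1$. Otherwise, let $\xi_1$ and $\eta_1$ be the orthogonal
projections of $\xi$ and $\eta$ to the line $\cK:=\IF(\xi-\eta)$, and put
$\xi_0:=\xi-\xi_1=\eta-\eta_1$. The vectors $\xi_1$ and $\eta_1$ are distinct
and of equal length. Let $\theta\in(0,\pi]$ be the angle between them.

There is a non-invertible $e\in A$ such that $0\le e\le1$, $e|_{\cK}=1$, and
$e\xi_0=0$. Indeed, if $\cK\neq\cH$, apply Lemma~\ref{lem:kadison} to $\xi_1$
and a nonzero $\zeta\perp\cK$ with $\xi_0\in\IR\zeta$. If $\cK=\cH$, then
$\xi_0=0$, and any $a\in A_{\sa}\setminus\IR1$ acts on $\cH$ as a real scalar
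$\lambda$. In that case take $e:=1-|a-\lambda|/\|a-\lambda\|$.

If $\theta=\pi$, put $x:=1-2e$. If $\theta<\pi$, define an $\IF$-linear
operator $j$ on $\cK$ by $\eta_1=(\cos\theta)\xi_1+(\sin\theta)j\xi_1$. Then
$j\xi_1\perp\xi_1$ and $\|j\xi_1\|=\|\xi_1\|$, so the real scalars $j+j^*$ and
$j^*j$ are $0$ and $1$. In particular $j^2=-1$. Lift $j$ to $k=-k^*\in B_A$ by
Lemma~\ref{lem:kadison}, and put $x:=\exp(\theta eke)$.

In both cases $\|x\|\le1$, $x\xi_0=\xi_0$, $x\xi_1=\eta_1$, and
\[
\|1-x\|\le2\sin(\theta/2)=\|\xi_1-\eta_1\|/\|\xi_1\|.
\]
Moreover, $2-(1+x)=1-x$ lies in $eAe$ and so is not invertible. This forces
$\|1+x\|=2$.
\end{proof}

We now estimate the distance to a face from points near the opposite face. The
estimate is a quantitative form of Kadison's result (\cite{kadison}) that the
kernel of a pure state is spanned by its left kernel and the adjoint of the
latter. The maximality assertion is well known (cf.\ \cite{ap}).

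\begin{lem}\label{lem:smooth}
Let $x\in E:=E(\xi,\eta)$ and let $h\in A$ satisfy $\|h\|\le1/8$. Then
\[
\dist(x+h,-E)\le2+\ip{h\xi,\eta}+17\|h\|^2.
\]
Consequently, every $E(\xi,\eta)$ is a maximal face of $S_A$.
\end{lem}
\begin{proof}
Put $\alpha:=\ip{h\xi,\eta}$ and $b:=\re(x^*h)-\alpha$. Then $\|b\|\le2\|h\|$
and $\ip{b\xi,\xi}=0$. The compression of $b$ to $\IF\xi$ is a real scalar, so
it is zero and $b\xi\perp\IF\xi$. By Lemma~\ref{lem:kadison}, there is
$0\le e\le1$ with $e\xi=\xi$ and $eb\xi=0$. The element
\[
s:=2|ebe|+\tfrac12(1-e)^2
\]
satisfies $0\le s\le1$ and $s\xi=0$, so $x(1-s)\in E$. It therefore suffices
to bound the norm of $z:=x+h+x(1-s)=x(2-s)+h$. Using the inequality
$2\re(v^*w)\le v^*v+\|w\|^2$, we get first
\[
4b=4ebe+2\re\bigl((1-e)\cdot2b(1+e)\bigr)\le2s+64\|h\|^2
\]
and then, since $s^2\le s$,
\begin{align*}
z^*z&\le(2-s)^2+4(\alpha+b)-2\re(sx^*h)+\|h\|^2\\
&\le4-4s+2s^2+4\alpha+4b+2\|h\|^2\le4+4\alpha+66\|h\|^2.
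\end{align*}
Hence $\|z\|\le1+\frac14\|z\|^2\le2+\alpha+17\|h\|^2$.

The set $E$ is convex, and it contains an element $x$ by
Lemma~\ref{lem:reflection}. Let $y$ belong to a convex subset of $S_A$ that
contains $E$. Then $\dist(x+t(y-x),-E)=2$ for $t\in[0,1]$. As $t\to0$, the
estimate gives $\ip{(y-x)\xi,\eta}\geq0$, so $y\in E$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:key}
Let $T\colon S_A\to S_Y$ be a surjective isometry and let $\xi,\eta\in\cH$ be
unit vectors. If $\psi\in S_{Y^*}$ equals $1$ on $T(E(\xi,\eta))$, then
$\psi(T(1))=\ip{\xi,\eta}$.
\end{prop}
\begin{proof}
Put $E:=E(\xi,\eta)$ and take $x$, $\xi_0$, $\xi_1$ from
Lemma~\ref{lem:reflection}. Since $\|1+x\|=2$, some maximal face contains both
$x$ and $1$. The image of any such face is convex, by Lemma~\ref{lem:face}.
Hence the path
\[
x_t:=T^{-1}\bigl((1-t)T(x)+tT(1)\bigr),\qquad t\in[0,1],
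\]
is well defined and stays in every maximal face that contains $x$ and $1$. If
$\xi_0\neq0$, then $\{y\in S_A:y\xi_0=\xi_0\}$ is such a face by
Lemma~\ref{lem:smooth}. So in any case $x_t\xi_0=\xi_0$. Further,
\[
\|x_t-x\|=t\|1-x\|\quad\text{and}\quad\|x_t-1\|=(1-t)\|1-x\|.
\]
Since $\|x\xi_1-\xi_1\|=\|1-x\|\,\|\xi_1\|$, it follows from $(\ast)$ that
$x_t\xi_1=(1-t)x\xi_1+t\xi_1$. Thus $h:=x_t-x$ satisfies $h\xi=t(\xi-\eta)$ and
$\|h\|\le2t$.

By Lemma~\ref{lem:face}, $\psi=-1$ on $T(-E)$. For $0<t\le1/16$,
Lemma~\ref{lem:smooth} now gives
\begin{align*}
2+t\bigl(\psi(T(1))-1\bigr)=\psi(T(x_t))+1&\le\dist(x_t,-E)\\
&\le2+t\bigl(\ip{\xi,\eta}-1\bigr)+68t^2.
\end{align*}
Letting $t\to0$, we get $\psi(T(1))\le\ip{\xi,\eta}$. The same argument applies
to $-\psi$ and $E(\xi,-\eta)=-E$, and yields the reverse inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
The hypothesis of Theorem~\ref{thm:main} is used only through the fact that $A$
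is the closed real linear span of its unitary elements. To see this fact, note
that every $k=-k^*$ is the limit of $(\exp(tk)-1)/t$ as $t\to0$. In the complex
case, the span is also invariant under multiplication by $i$. In a real von
Neumann algebra, it contains every projection $p=\frac12(1+(2p-1))$, and hence
contains $A_{\sa}$ by the spectral theorem. Note also that $Y$ is complete,
because $S_Y$ is.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $A_{\sa}\neq\IR1$]
Let $E=E(\xi,\eta)$ range over the faces arising from all irreducible
representations, and put $\vp_E:=\ip{\,\cdot\,\xi,\eta}$. By
Lemmas~\ref{lem:smooth} and \ref{lem:face}, there is $\psi_E\in S_{Y^*}$ such
that
\[
T(E)=\{y\in B_Y:\psi_E(y)=1\}.
\]
If $u\in A$ is unitary, the surjective isometry $T(u\,\cdot\,)$ maps
$E(\xi,u^*\eta)$ onto $T(E)$. So Proposition~\ref{prop:key} gives
$\psi_E(T(u))=\ip{\xi,u^*\eta}=\vp_E(u)$. The faces $E$ cover $S_A$ and their
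images cover $S_Y$. Hence, for unitary elements $u_1,\dots,u_n$ and real
numbers $\lambda_1,\dots,\lambda_n$,
\begin{align*}
\Bigl\|\sum_k\lambda_kT(u_k)\Bigr\|
&=\sup_E\psi_E\Bigl(\sum_k\lambda_kT(u_k)\Bigr)\\
&=\sup_E\vp_E\Bigl(\sum_k\lambda_ku_k\Bigr)=\Bigl\|\sum_k\lambda_ku_k\Bigr\|.
\end{align*}
Thus $u\mapsto T(u)$ extends to a linear isometry $L\colon A\to Y$, and
$\psi_E\circ L=\vp_E$ for every $E$. The latter implies $L(E)\subset T(E)$. By
Theorem~\ref{thm:rigid}, the isometry $T^{-1}\circ L|_{S_A}$ is the identity.
So $L$ extends $T$, and $L$ is onto because its range contains $S_Y$.
\end{proof}

The remaining case, where $A$ is $\IR$, $\IC$, or $\IH$, is classical. As in
\cite{mo}, we rely on M.~M.~Day's theorem (Theorem~2.1 in \cite{day}): a norm
comes from an inner product if $\|y+y'\|^2+\|y-y'\|^2=4$ for all unit vectors
$y$ and $y'$.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $A_{\sa}=\IR1$]
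Here $a^*a=\|a\|^21$ for all $a$, so $A$ is a Hilbert space. Its maximal faces
are points, and Lemma~\ref{lem:face} gives $T(-x)=-T(x)$. Hence
$\|T(x)\pm T(x')\|=\|x\pm x'\|$ for $x,x'\in S_A$, and $Y$ is an inner product
space by Day's theorem. The map $T$ then preserves inner products, so it
extends to a linear isometry of $A$ onto $Y$.
\end{proof}

\end{document}
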